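\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title[The scope of the closedness theorem]{The scope of the closedness theorem \\ over Hensel minimal and perfect \\ Henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The closedness theorem asserts that projections along the valuation ring send closed definable sets to closed sets. We give a necessary and sufficient condition for it to hold in a Hensel minimal structure of any residue characteristic. The condition concerns only chains of definable subsets of one residue ring and of bounded intervals of the value group. For 1-h-minimal structures it implies existence of the limit for definable functions of one variable. We construct $\omega$-h-minimal structures with a twisted power function in which the limit fails to exist. In characteristic $p$, we prove that the closedness theorem holds over all perfect Henselian fields with a given value group if and only if that group has a largest proper convex subgroup. In particular it holds, along with the \L{}ojasiewicz inequality, over all perfectoid fields of characteristic $p$.
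\end{abstract}

\maketitle

\section{Introduction}

Let $(K,v)$ be a non-trivially valued field with valuation ring $\cO_K$, residue field $Kv$ and value group $vK$, regarded as a structure in an expansion $\cL$ of the language of valued fields. Definable will mean definable with parameters. We say that \emph{the closedness theorem holds over $K$} if, for all $m,n$ and every definable $D\subset K^n$, the projection
$$ \pi: D\times \cO_K^m \longrightarrow D $$
maps closed definable subsets onto closed subsets.

Nowak~\cite[Theorems~1.1 and~1.2]{Now} proved this, together with existence of the limit for definable functions of one variable, for 1-h-minimal fields of equicharacteristic zero. He assumed a condition~(*), which says that the leading term sort $RV$ carries only its algebraic structure. Acosta~\cite{Ac} gave another proof, based on descending families of closed sets. It covers the 0-h-minimal fields of equicharacteristic zero in which $vK$ is a pure ordered group orthogonal to $Kv$, the 1-h-minimal fields of mixed characteristic with algebraic leading term sorts, and algebraically closed valued fields. Both authors point out that Hensel minimality alone is not enough. Our first aim is to find exactly what is needed.

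By a \emph{descending family} we always mean a definable family $(X_\gamma)_{\gamma\in vK}$ such that $X_\delta\subset X_\gamma$ for $\delta\geq\gamma$. Call a definable set, possibly in an imaginary sort, \emph{steady} if every descending family of its subsets is ultimately constant. For $K$ of characteristic zero, put
$$ R_K:=Kv \ \text{ if } \operatorname{char}Kv=0, \qquad R_K:=\cO_K/p\cO_K \ \text{ if } \operatorname{char}Kv=p>0. $$

\vspace{1ex}

{\bf Condition (S).} \emph{The ring $R_K$ and all intervals $[0,\alpha]\subset vK$ are steady.}

\vspace{1ex}

In Section~3 we prove the following criterion. It uses only the weakest form of Hensel minimality from~\cite{CHR,CHRV}.

\begin{theorem}\label{clo}
Let $K$ be a 0-h-minimal field of characteristic zero and arbitrary residue characteristic. The closedness theorem holds over $K$ if and only if $K$ satisfies condition~(S).
\end{theorem}

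Condition~(S) allows rich additional structure. For instance, it holds in the following two cases, where the value group need not be pure (see Remark~\ref{examples}):

\vspace{1ex}

1) the field $\mathbb{C}((t))$ with arbitrary structures put separately on $\mathbb{C}$ and on $\mathbb{Z}$;

\vspace{1ex}

2) power bounded $T$-convex valued fields with any field of exponents.

\vspace{1ex}

Section~4 deals with existence of the limit. Let $f:E\to K$ be a definable function on a set $E\subset K\setminus\{0\}$ with accumulation point $0$. Put
$$ W(f):=\{y\in\PP^1(K):\ (0,y)\in\overline{\mathrm{graph}\,(f)}\,\}. $$

\begin{theorem}\label{limit}
Let $K$ be a 1-h-minimal field of characteristic zero and arbitrary residue characteristic which satisfies~(S). Then $W(f)$ is finite and non-empty. Moreover, $E$ has a partition into definable sets $E_y$, $y\in W(f)$, each with accumulation point $0$, such that $\lim_{x\to0}f|E_y\,(x)=y$.
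\end{theorem}

It is natural to expect that here no condition is needed. Indeed, the usual way to destroy the closedness theorem is to enrich the sort $RV$ of a Henselian field, and this leaves definable functions algebraic. The expectation is false, even under the strongest form of Hensel minimality.

\begin{theorem}\label{nolimit}
There are an $\omega$-h-minimal structure on a complete rank one valued field of equicharacteristic zero and a bounded definable function $f$ as above with $W(f)=\emptyset$. In higher rank, there is such an example with steady residue field, and another one in which all bounded intervals of the value group are steady.
\end{theorem}

Thus neither half of~(S) can be omitted from Theorem~\ref{clo} or Theorem~\ref{limit}. We also show that existence of the limit, unlike the closedness theorem, is not determined by the structure induced on $RV$ (Proposition~\ref{noRV}).

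\vspace{1ex}

Sections~5 and~6 concern positive characteristic, where Hensel minimality is not available. Here the closedness theorem is clear over local fields and is known over algebraically closed ones~\cite{Ac}. For more general Henselian fields, the results we know of concern images of rational points under algebraic morphisms; see Moret-Bailly~\cite{MB} and \cite[Proposition~10.19]{JTWY}. We treat all sets definable in the language of valued fields. Note that the value group of a perfect field of characteristic $p$ is $p$-divisible.

\begin{theorem}\label{charp}
For a non-trivial $p$-divisible ordered abelian group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item the closedness theorem holds over every perfect Henselian valued field of characteristic $p$ with value group $\Gamma$;
\item it holds over every such field which is complete;
\item $\Gamma$ has a largest proper convex subgroup.
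\end{enumerate}
Moreover, for any $\Gamma$, it holds over every such field which is defectless.
\end{theorem}

In particular, the closedness theorem holds over all perfect Henselian fields of characteristic $p$ and finite rank, such as the perfect hull of $\FF_p((t))$ and the perfectoid fields of characteristic $p$. On the other hand, in contrast to characteristic zero, it can fail over a complete perfect Henselian field with no additional structure. The positive part rests on Kuhlmann's model theory of tame fields~\cite{Kuh} and on a coarsening argument of Jahnke--Kartas~\cite{JK}. In Section~7 we deduce the \L{}ojasiewicz inequality and H\"older continuity.

\begin{remark}
Perfectness cannot simply be dropped, because the closedness theorem implies that the set of $p$-th powers in $\cO_K$ is closed. This fails, for example, if $K$ is separably closed and imperfect. We do not know whether the closedness theorem holds over $k((t))$ for infinite fields $k$ of characteristic $p$.
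\end{remark}

\section{Valuation- and model-theoretical preliminaries}

Let $\cM_K$ be the maximal ideal of $\cO_K$. For $x\in K^n$, put $v(x):=\min_i v(x_i)$ and $B(x,\gamma):=\{y\in K^n: v(y-x)\geq\gamma\}$. For a proper ideal $I$ of $\cO_K$, let
$$ rv_I:K\to RV_I:=K^\times/(1+I)\cup\{0\} $$
be the canonical map. When $I=N\cM_K$ with an integer $N\geq1$, we write $rv_N$ and $RV_N$, and we omit $N$ if $N=1$. A finite non-empty set $C\subset K$ \emph{$I$-prepares} a set $X\subset K$ if the condition $x\in X$ depends only on the tuple $(rv_I(x-c))_{c\in C}$.

A structure of equicharacteristic zero is \emph{$\omega$-h-minimal} if the following holds in every model $K$ of its theory \cite[Definition~2.3.3]{CHR}. For all $A\subset K$ and $I=e\cM_K$ with $0\neq e\in\cO_K$, each $(A\cup RV_I)$-definable subset of $K$ is $I$-prepared by a finite $A$-definable set. This implies 1-h-minimality, which in turn implies 0-h-minimality. In mixed characteristic, $\ell$-h-minimal will mean $\ell$-h$^{\mathrm{mix}}$-minimal in the sense of \cite[Definition~2.2.1]{CHRV}. We need one consequence of 0-h-minimality (\cite[Proposition~2.6.2]{CHR}, \cite[Proposition~2.3.2 ff.]{CHRV}).

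\begin{proposition}[Preparation of families]\label{prep}
Let $K$ be 0-h-minimal, and let $(X_\gamma)_{\gamma\in vK}$ be a definable family of subsets of $K$. There are an integer $N\geq1$ and a finite set $C\subset K$ which $N\cM_K$-prepares every $X_\gamma$. \qed
\end{proposition}

The rest of this section applies to any structure on a valued field. Observe that a set is steady if and only if every descending family of its non-empty subsets has a common point. For the non-obvious direction, pass from $X_\gamma$ to $X_\gamma\setminus\bigcap_\delta X_\delta$.

\begin{lemma}\label{steady}
Definable subsets and definable images of steady sets are steady. If $g:S\to T$ is definable, and $T$ and all fibers of $g$ are steady, then $S$ is steady. In particular, finite products of steady sets are steady.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $(X_\gamma)$ be a descending family of non-empty subsets of $S$. Choose $y\in\bigcap_\gamma g(X_\gamma)$. Then the sets $X_\gamma\cap g^{-1}(y)$ are non-empty, and so have a common point.
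\end{proof}

The passage from (c) to (d) and (e) below is taken from \cite[Section~4]{Ac}.

\begin{proposition}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item[(a)] the closedness theorem holds over $K$;
\item[(b)] it holds for the projection $K\times\cO_K\to K$;
\item[(c)] every descending family of non-empty closed subsets of $\cO_K$ has a common point;
\item[(d)] the same is true in $\cO_K^m$ for every $m$;
\item[(e)] every continuous definable function on a closed bounded subset of any $K^m$ is bounded.
\end{enumerate}
These properties depend only on the theory of $K$.
\end{proposition}

\begin{proof}
Obviously, (a) implies (b). Suppose that a family $(X_\gamma)$ violates (c), and put
$$ A:=\{(x,y)\in\cO_K^2:\ x\neq0,\ y\in X_{v(x)}\}. $$
This set is closed over $x\neq0$, where $v(x)$ is locally constant. Each $y\in\cO_K$ lies outside some $X_\gamma$, and then the neighborhood $B(0,\gamma)\times(\cO_K\setminus X_\gamma)$ of $(0,y)$ misses $A$. So $A$ is closed. Its projection $\cO_K\setminus\{0\}$ is not closed, and $1/x$ is unbounded on $A$. Hence each of (b) and (e) implies (c).

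Assume (c), and consider a descending family of non-empty closed sets $X_\gamma\subset\cO_K^{m}\times\cO_K$. Let $\pi_1,\pi_2$ be the two projections. By induction on $m$ and by (c), we can choose successively
$$ a\in\bigcap_\gamma\overline{\pi_1(X_\gamma)},\qquad b\in\bigcap_\gamma\overline{\pi_2\big(X_\gamma\cap(B(a,\gamma)\times\cO_K)\big)}. $$
Then $(a,b)$ lies in every $\overline{X_\gamma}=X_\gamma$. This proves (d).

Assume (d). Let $A$ be a closed definable subset of $D\times\cO_K^m$, and let $a\in D$ lie in the closure of $\pi(A)$. The closures of the sets $\pi_2(A\cap(B(a,\gamma)\times\cO_K^m))$ have a common point $b$, and $(a,b)\in A$. This gives (a). For (e), rescale the domain of the function $f$ and apply (d) to the sets $\{x: v(f(x))\leq-\gamma\}$.

Finally, (c) is expressed by a set of sentences.
\end{proof}

\section{Proof of the closedness theorem}

We now prove Theorem~\ref{clo}. Suppose first that the closedness theorem holds over $K$. For a non-zero ideal $I$, every subset of $\cO_K/I$ has closed preimage in $\cO_K$. So $\cO_K/I$ is steady by Proposition~\ref{equiv}(c). In particular, $R_K$ is steady. So is $[0,\alpha]$, being a definable image of a subset of $\cO_K/I$ for $I=\{x:v(x)>\alpha\}$.

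\vspace{1ex}

Conversely, assume (S). Then $\cO_K/N\cM_K$ is steady for each $N\geq1$. In residue characteristic zero, this ring is $R_K$. In residue characteristic $p$, it is a quotient of some $\cO_K/p^r\cO_K$. The latter rings are steady by Lemma~\ref{steady} and induction, since each fiber of $\cO_K/p^{r+1}\cO_K\to\cO_K/p^r\cO_K$ is in definable bijection with $R_K$.

It follows that, for every $\alpha\geq0$, the set
$$ S_{N,\alpha}:=\{rv_N(x):\ -\alpha\leq v(x)\leq\alpha\} $$
is steady. Indeed, it maps onto a translate of $[0,2\alpha]$, and the fibers are cosets of the group $(\cO_K/N\cM_K)^\times$.

We verify Proposition~\ref{equiv}(c). Let $(X_\gamma)$ be a descending family of non-empty closed subsets of $\cO_K$. Take $C$ and $N$ from Proposition~\ref{prep}, and put
$$ \rho(x):=(rv_N(x-c))_{c\in C}. $$
If some point of $C$ lies in every $X_\gamma$, we are done. Otherwise $X_{\gamma_0}\cap C=\emptyset$ for some $\gamma_0$. Since $X_{\gamma_0}$ is closed and bounded, there is an $\alpha$ such that
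$$ -\alpha\leq v(x-c)\leq\alpha \quad\text{for all } x\in X_{\gamma_0},\ c\in C. $$
Thus the sets $\rho(X_\gamma)$, $\gamma\geq\gamma_0$, are non-empty subsets of the steady set $(S_{N,\alpha})^C$. They have a common point $\rho(x)$. As every $X_\gamma$ is a union of fibers of $\rho$, the point $x$ lies in every $X_\gamma$. \qed

\begin{remark}\label{examples}
Condition~(S) is often easy to check.

(i) A set of cardinality smaller than the cofinality of $vK$ is steady.

(ii) The residue field is steady if it is orthogonal to $vK$, for then a descending family in $Kv$ has only finitely many distinct members.

(iii) Bounded intervals are steady if the structure induced on $vK$ is that of an ordered vector space. Indeed, on $[0,\alpha]$ every linear inequality in $(x,\gamma)$ is ultimately independent of $\gamma$.

Example~1) of the Introduction follows from (i), (ii), the resplendency of Hensel minimality \cite[Theorem~4.1.19]{CHR} and quantifier elimination~\cite{Pas}. Example~2) follows from (ii), (iii), \cite[Theorem~6.3.4]{CHR} and the description of the residue field and value group in~\cite{vdD}.
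\end{remark}

\section{Existence of the limit}

\begin{proof}[Proof of Theorem~\ref{limit}]
The frontier of a definable set has smaller dimension than the set itself (\cite[Proposition~5.3.4]{CHR}, \cite[Proposition~3.1.1]{CHRV}). Hence $W(f)$ is finite. The line $\PP^1(K)$ is covered by two clopen copies of $\cO_K$. So Theorem~\ref{clo} and Proposition~\ref{equiv}(c) give
$$ W(f)=\bigcap_\gamma\overline{f(E\cap B(0,\gamma))}\neq\emptyset. $$
Partition $\PP^1(K)$ into definable clopen sets $U_y\ni y$, $y\in W(f)$, and put $E_y:=f^{-1}(U_y)$. Let $U\subset U_y$ be a definable clopen neighborhood of $y$. If $0$ were an accumulation point of $f^{-1}(U_y\setminus U)$, the same argument applied to the restriction of $f$ to this set would yield a point of $W(f)$ in $U_y\setminus U$. This is impossible, so $f|E_y$ tends to $y$.
\end{proof}

We turn to Theorem~\ref{nolimit}. Let $G\neq0$ be a divisible ordered abelian group, and let $s:G\to G$ be an additive map with $s(s(g))=2g$. \emph{We do not require $s$ to preserve the order.} The Hahn field $K=\RR((t^G))$ is naturally a model of the o-minimal theory of the real field with restricted analytic functions~\cite{DMM}. Denote the language of this theory, with constants for all reals, by $\cL_{an}$.

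Each $x>0$ in $K$ is uniquely of the form $c\,t^g(1+\varepsilon)$ with $c\in\RR_{>0}$, $g\in G$ and $\varepsilon$ infinitesimal. Define the \emph{twisted power function}
$$ \Phi\big(c\,t^g(1+\varepsilon)\big):=c^{\sqrt2}\;t^{s(g)}\sum_{n\geq0}\binom{\sqrt2}{n}\varepsilon^n, $$
and put $\Phi(x):=0$ for $x\leq0$. It has the following first order properties:
\begin{enumerate}
\item[(P1)] $\Phi$ is an endomorphism of the group $K_{>0}$, and $\Phi(\Phi(x))=x^2$ for $x>0$;
\item[(P2)] on each interval $[1/n,n]$, $n\geq 1$, it is the $\cL_{an}$-definable function $x^{\sqrt2}$.
\end{enumerate}

\begin{proposition}\label{twist}
For every proper convex subring $\cO_K$ of $K$, the structure $(K,\cL_{an},\Phi,\cO_K)$ is $\omega$-h-minimal.
\end{proposition}

We shall extend partial isomorphisms one value at a time, following the quantifier elimination arguments of van den Dries--Macintyre--Marker~\cite{DMM} and Miller~\cite{Mil}. Our isomorphisms will fix all leading terms. They therefore preserve the order automatically, whatever the map $s$ is. The tool for this is the preparation theorem of Parusi\'nski and Lion--Rolin (\cite[Th\'eor\`eme~1]{LR}; see also \cite[Section~2]{CM}).

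\begin{proposition}\label{LR}
Let $g:\RR^n\times\RR\to\RR$ be $\cL_{an}$-definable. There is a finite partition of $\RR^n\times\RR$ into definable cells with the following property. On each cell $Z$ which is not a graph over its base in $\RR^n$,
$$ g(a,x)=b_0(a)\,|x-\theta(a)|^{q_0}\;h\big(\varphi(a,x)\big), $$
$$ \varphi(a,x)=\big(b_j(a)\,|x-\theta(a)|^{q_j}\big)_{j=1}^r. $$
Here $\theta$ and the $b_j$ are definable, $q_j\in\QQ$, $x\neq\theta(a)$ on $Z$, the map $\varphi$ is bounded on $Z$, and $h$ is analytic and nowhere zero on a neighborhood of $\overline{\varphi(Z)}$. \qed
\end{proposition}

To prove Proposition~\ref{twist}, we may work in a $(2^{\aleph_0})^+$-saturated model $U$ of the theory of $K$. Fix an ideal $I=e\cM_U$ with $0\neq e\in\cO_U$, and write $x\sim x'$ for $rv_I(x)=rv_I(x')$. Let $V\subset\cO_U$ be the convex hull of $\RR$ in $U$, and let $w$ be the valuation with ring $V$. Then $I$ is a $V$-module consisting of infinitesimals.

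Suppose that $h$ is real analytic and nowhere zero near a compact box $Q\subset\RR^r$. On $Q$ it is Lipschitz and bounded away from zero, with real constants. Hence
\begin{equation}\label{lip}
z,z'\in Q(U),\ \ z-z'\in I^r\ \ \Longrightarrow\ \ h(z)\sim h(z').
\end{equation}
By (P1), (P2) and (\ref{lip}), if $x\sim x'$ are positive, then $\Phi(x)\sim\Phi(x')$ and $x^q\sim x'^q$ for all $q\in\QQ$.

Below, $M$ and $M'$ denote $\cL_{an}$-elementary substructures of $U$ of cardinality $2^{\aleph_0}$, and $M\langle x\rangle$ is the $\cL_{an}$-definable closure of $M\cup\{x\}$. An $\cL_{an}$-isomorphism $\sigma:M\to M'$ is a \emph{near-identity} if $\sigma(y)\sim y$ for all $y\in M$. A pair $(x,x')\in(U\setminus M)\times U$ is \emph{$\sigma$-compatible} if
$$ x'-\sigma(d)\sim x-d\quad\text{for all } d\in M. $$

\begin{lemma}\label{step}
Let $\sigma:M\to M'$ be a near-identity and $x\in U\setminus M$.
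\begin{enumerate}
\item There is an $x'$ such that $(x,x')$ is $\sigma$-compatible.
\item For each such $x'$, the map $\sigma$ extends to a near-identity $M\langle x\rangle\to M'\langle x'\rangle$ with $x\mapsto x'$. Moreover,
$$ w(M\langle x\rangle)=wM+\sum_{d\in M}\QQ\,w(x-d). $$
\item If $w(x)\notin wM$, then $(x,x')$ is $\sigma$-compatible for every $x'\sim x$, and $w(M\langle x\rangle)=wM+\QQ\,w(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $B_d:=\sigma(d)+(x-d)(1+I)$ for $d\in M$. Suppose that $c,d\in M$ and $w(x-c)\geq w(x-d)$, so that $w(c-d)\geq w(x-d)$ too. For $x'\in B_c$, the element
$$ x'-\sigma(d)-(x-d)=[x'-\sigma(c)-(x-c)]+[\sigma(c-d)-(c-d)] $$
lies in $(x-c)I+(c-d)I\subset(x-d)I$. Thus $B_c\subset B_d$. So the $B_d$ form a chain of non-empty definable sets, and they have a common point by saturation.

(2) The elements $x-d$ and $x'-\sigma(d)$ have the same sign for all $d\in M$. By o-minimality, $\sigma$ extends to an $\cL_{an}$-isomorphism $M\langle x\rangle\to M'\langle x'\rangle$ with $x\mapsto x'$. Write a given element of $M\langle x\rangle$ as $g(a,x)$ with $a\in M^n$, and apply Proposition~\ref{LR}. The points $(a,x)$ and $(\sigma(a),x')$ lie in the same cell $Z$, which is not a graph because $x\notin M$.

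Each of the elements $b_j(a)$ and $|x-\theta(a)|^{q_j}$ is $\sim$-equivalent to its image. Since $\varphi$ takes values in $V^r$, we get $\varphi(a,x)-\varphi(\sigma(a),x')\in I^r$. These two tuples thus have a common standard part, which lies in $\overline{\varphi(Z)}$. Applying (\ref{lip}) to a small box around it, we obtain $g(a,x)\sim g(\sigma(a),x')$. As $h(\varphi(a,x))$ is a unit of $V$, the formula for the value group follows as well.

(3) Here $w(x-d)=\min\{w(x),w(d)\}$ for all $d\in M$. Hence
$$ (x'-x)-(\sigma(d)-d)\in xI+dI=(x-d)I. $$
The value group is given by (2).
\end{proof}

Call a near-identity $\sigma:M\to M'$ \emph{admissible} if $\Phi(M)\subset M$ and $\sigma\circ\Phi=\Phi\circ\sigma$ on $M$. Its inverse is then admissible too.

\begin{lemma}\label{forth}
If $\sigma$ is admissible and $(x,x')$ is $\sigma$-compatible, then $\sigma$ has an admissible extension with $x\mapsto x'$.
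\end{lemma}

\begin{proof}
By (P2), if a positive unit $u$ of $V$ lies in the domain of a near-identity $\tau$, then so does $\Phi(u)$, and $\tau(\Phi(u))=\Phi(\tau(u))$. By (P1) and (P2), the rule $\sqrt2\cdot w(y):=w(\Phi(y))$, $y>0$, makes $wU$ a vector space over $\QQ(\sqrt2)$. The group $wM$ is a subspace. We distinguish two cases.

\vspace{1ex}

{\em Case 1:} $w(x-d)\in wM$ for all $d\in M$. Extend $\sigma$ to $M\langle x\rangle$ by Lemma~\ref{step}(2). The value group does not grow. So every positive element of $M\langle x\rangle$ is a product $mu$, where $m\in M_{>0}$ and $u\in M\langle x\rangle$ is a positive unit of $V$. Therefore the extension is admissible.

\vspace{1ex}

{\em Case 2:} $w(x-d)\notin wM$ for some $d\in M$. Put
$$ y:=|x-d|,\quad y':=|x'-\sigma(d)|,\quad z:=\Phi(y),\quad z':=\Phi(y'). $$
Then $y\sim y'$ and $z\sim z'$. Since $wM$ is a subspace and $\sqrt2$ is irrational,
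$$ w(z)=\sqrt2\cdot w(y)\notin wM+\QQ\,w(y). $$
Applying Lemma~\ref{step}(2),(3) twice, we extend $\sigma$ to a near-identity on $N:=M\langle y\rangle\langle z\rangle$ with $y\mapsto y'$ and $z\mapsto z'$. It sends $x$ to $x'$, and $wN=wM+\QQ\,w(y)+\QQ\,w(z)$. So every positive element of $N$ has the form $my^qz^ru$ with $m\in M_{>0}$, $q,r\in\QQ$ and $u\in N$ a positive unit of $V$. By (P1),
$$ \Phi(m\,y^qz^ru)=\Phi(m)\,z^qy^{2r}\,\Phi(u), $$
and the same formula holds for the images under $\sigma$. Hence the extension is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{twist}]
Admissible maps preserve $\cO_U$, since $1+I\subset\cO_U^\times$. By Lemmas~\ref{step}(1) and~\ref{forth}, they form a back-and-forth system. Thus they are elementary in the full language.

Let $X\subset U$ be definable over a finite tuple $a$ from $U$ and elements $rv_I(b_1),\dots,rv_I(b_k)$. Then $X$ is defined by a formula $\psi(x,a,e,b)$, and the set so defined does not change when $e$ and the $b_i$ are replaced by $\sim$-equivalent elements. Let $M$ be the closure of $a$ under $\Phi$ and the $0$-definable $\cL_{an}$-functions. All its elements are $a$-definable.

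Suppose that $x-d\sim x'-d$ for all $d\in M$. If $x\in M$, then $x'=x$. Otherwise the identity of $M$ extends to an admissible map $\sigma$ with $\sigma(x)=x'$, and we may assume that its domain contains $e$ and $b$. Then
$$ \psi(x,a,e,b)\iff\psi(x',a,\sigma(e),\sigma(b))\iff\psi(x',a,e,b). $$
In both cases, $x\in X$ if and only if $x'\in X$. By saturation, finitely many $d\in M$ suffice for this conclusion. They form an $a$-definable set which $I$-prepares $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nolimit}]
Suppose that, for some $\beta\in G_{>0}$, the set $\{g\in G:|s(g)|<\beta\}$ is unbounded from above. Put
$$ E:=\{x\in K_{>0}:\ t^\beta\leq\Phi(x)\leq t^{-\beta}\},\qquad f:=\Phi|E. $$
Every proper convex subring induces the order topology on $K$. The set $E$ contains $t^g$ whenever $|s(g)|<\beta$, so $0$ is an accumulation point of $E$. The function $f$ is bounded and bounded away from zero, so $0,\infty\notin W(f)$.

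Let $y\in K^\times$, and let $w:K^\times\to G$ be the natural valuation. If $f(x)$ is close to $y$, then $w(f(x))=w(y)$, whence $w(x)=s^{-1}(w(y))$. So $x$ stays away from $0$. Therefore $W(f)=\emptyset$. It remains to choose $G$, $s$, $\beta$ and $\cO_K$.

For the first example, take the natural valuation and
$$ G:=\QQ+\QQ\pi\subset\RR,\qquad s(a+b\pi):=2b+a\pi,\qquad\beta:=1. $$
The elements $h_n:=\lceil n\pi\rceil-n\pi$, $n\geq1$, lie in $(0,1)$, while $s^{-1}(h_n)=\frac12(\lceil n\pi\rceil\pi-2n)$ tends to $+\infty$.

For the other two, put $\kappa:=(2^{\aleph_0})^+$. Let $\Delta:=\bigoplus_{i<\kappa}\QQ$ be ordered by the sign of the last non-zero coordinate. Let $G:=\Delta\times\Delta$ be ordered lexicographically, and put $s(a,b):=(2b,a)$ and $\beta:=(\delta,0)$ for some $\delta>0$. Then $|s(a,0)|<\beta$ for all $a\in\Delta$. Both $G$ and $\Delta$ have cofinality $\kappa$. The natural valuation has residue field $\RR$, of cardinality $<\kappa$. Its coarsening with value group $\Delta$ has bounded intervals of cardinality $<\kappa$. We conclude by Remark~\ref{examples}(i).
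\end{proof}

\begin{proposition}\label{noRV}
There are two $\omega$-h-minimal structures on one valued field which induce the same structure on $RV$, and exactly one of which satisfies the conclusion of Theorem~\ref{limit}.
\end{proposition}

\begin{proof}
Take the first example above and its underlying pure valued field, and expand both by all subsets of all powers of $RV$. The resulting structures are $\omega$-h-minimal by \cite[Theorems~4.1.19 and~6.2.1]{CHR}. The conclusion fails in the first one. By the proof of Theorem~\ref{limit}, it suffices to show that $W(f)\neq\emptyset$ for every $f$ definable in the second one.

By resplendent elimination of field quantifiers (cf.~\cite[Section~2]{Now}), the graph of $f$ is given by a condition on $rv(P_1),\dots,rv(P_k)$ for some non-zero $P_i\in K[x,y]$. Having empty interior, it lies in the zero set of $P:=\prod_i P_i$. After dividing by a power of $x$, we may assume that $P(0,y)$ is not the zero polynomial. If $\infty\notin W(f)$, then $f$ is bounded near $0$, and so $P(0,f(x))\to0$ as $x\to0$. Since $K$ is real closed, the non-linear irreducible factors of $P(0,y)$ are bounded away from zero. Hence some root of $P(0,y)$ in $K$ belongs to $W(f)$.
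\end{proof}

\section{The closedness theorem in positive characteristic}

The following result contains the implication (3)$\Rightarrow$(1) and the last assertion of Theorem~\ref{charp}.

\begin{theorem}\label{perfect}
Let $(K,v)$ be a perfect Henselian valued field of characteristic $p>0$, with arbitrary additional structure on $Kv$. Suppose that $v$ has a non-trivial defectless coarsening (possibly $v$ itself), or that $vK$ has a largest proper convex subgroup. Then the closedness theorem holds over $K$.
\end{theorem}

The idea is to find a model of the theory of $K$ with an elementary extension which has infinitesimals and admits a standard part map.

A valued field of characteristic $p$ is \emph{tame} if and only if it is perfect, Henselian and defectless. Such fields form an elementary class. We use two results of Kuhlmann \cite[Lemma~3.7 and Theorem~7.1]{Kuh}.

\begin{enumerate}
\item[(T1)] If $F$ is relatively algebraically closed in a tame field $(L,w)$ and $Lw/Fw$ is algebraic, then $(F,w)$ is tame.
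\item[(T2)] Let $(L,w)$ and $(L',w)$ be tame fields with a common defectless subfield $F$. Suppose that $L'$ is $|L|^+$-saturated, $wL/wF$ is torsion free and $Lw/Fw$ is separable. Then any two embeddings $wL\to wL'$ over $wF$ and $Lw\to L'w$ over $Fw$ are induced by an embedding $L\to L'$ of valued fields over $F$.
\end{enumerate}

By an \emph{enriched tame field} we mean a tame field $(F,w)$ with additional predicates, each being the preimage of a relation on $Fw$. The next lemma is a standard consequence of (T2); cf.~\cite{JK}.

\begin{lemma}\label{AKE}
Let $F\subset L$ be an extension of enriched tame fields such that $wF\prec wL$ as ordered groups and $Fw\prec Lw$ with the additional relations. Then $F\prec L$.
\end{lemma}

\begin{proof}
Take a sufficiently saturated $F_1\succ F$. There are elementary embeddings $wL\to wF_1$ over $wF$ and $Lw\to F_1w$ over $Fw$. By (T2), they are induced by an embedding $L\to F_1$ over $F$, which then preserves the predicates. The extension $L\subset F_1$ again satisfies the hypotheses of the lemma. Iterating, we obtain a chain
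$$ F\subset L\subset F_1\subset L_1\subset F_2\subset\cdots $$
with $F\prec F_1\prec\cdots$ and $L\prec L_1\prec\cdots$. Its union is an elementary extension of both $F$ and $L$.
\end{proof}

We also need an analogue of Gaifman's splitting theorem for models of arithmetic~\cite{Gai}.

\begin{lemma}\label{hull}
Let $0\neq\Delta\prec\Delta^*$ be ordered abelian groups, and let $H$ be the convex hull of $\Delta$ in $\Delta^*$. Then $H\prec\Delta^*$.
\end{lemma}

\begin{proof}
In a pure ordered abelian group $\Delta$, every definable descending family of subsets of a bounded interval, indexed by $\Delta$, is ultimately constant (\cite[Lemma~4.1]{Now}, \cite[Section~3]{Ac}). The argument of Lemma~\ref{steady} extends this to bounded boxes.

We apply the Tarski--Vaught test. Suppose that $\Delta^*\models\exists y\,\phi(h,y)$ with $h\in H^n$. Choose $\alpha\in\Delta$ with $h\in[-\alpha,\alpha]^n$. In $\Delta$, the sets
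$$ \big\{x\in[-\alpha,\alpha]^n:\ \exists y\,\phi(x,y)\ \wedge\ \neg\exists y\,(|y|\leq\gamma\wedge\phi(x,y))\big\},\quad\gamma\in\Delta, $$
descend and have empty intersection. So one of them is empty, and it remains empty in $\Delta^*$. Hence $\phi(h,y)$ has a solution with $|y|\leq\gamma$ for some $\gamma\in\Delta$. This solution lies in $H$.
\end{proof}

The following lemma and its proof come from Jahnke--Kartas~\cite{JK}.

\begin{lemma}\label{taming}
Let $(K,v)$ be perfect and Henselian of characteristic $p$, and suppose that $vK$ has a largest proper convex subgroup. Then on every $\aleph_1$-saturated $K_1\succ K$ the valuation $v$ has a non-trivial tame coarsening $w$ with divisible value group.
\end{lemma}

\begin{proof}
Choose $t\in\cM_K\setminus\{0\}$ such that the multiples of $v(t)$ are cofinal in $vK$. A finite extension of $K$ is generated by a root of a monic irreducible separable polynomial $Q\in\cO_K[X]$. Replacing the coefficients of $Q$ by their $p^m$-th roots does not change the extension, and it divides $v(\operatorname{disc}Q)$ by $p^m$. So we can arrange that $v(\operatorname{disc}Q)\leq v(t)$. For each degree this is a first order statement, and thus it holds in $K_1$.

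Let $w$ be the valuation with ring $\cO_{K_1}[1/t]$. It is Henselian, and non-trivial by saturation. The polynomials $Q$ as above have separable reductions with respect to $w$, and these reductions are irreducible by Hensel's lemma. Hence all finite extensions of $(K_1,w)$ are unramified, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perfect}]
By Lemma~\ref{taming} and the last assertion of Proposition~\ref{equiv}, we may assume that $v$ has a non-trivial tame coarsening $w$. The valuation ring of $v$ and the predicates coming from $Kv$ are preimages of relations on $Kw$. So $(K,w)$ is an enriched tame field.

Take an elementary extension $L\succ K$ of enriched tame fields in which the convex hull $H$ of $wK$ is a proper subgroup of $wL$. Let $u$ be the coarsening of $w$ with value group $wL/H$. Denote its valuation ring by $\cO_u$ and its maximal ideal by $\cM_u$; then $\cM_u\neq0$.

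Let $F$ be a maximal subfield of $\cO_u$. By maximality, $F$ is perfect and $Lu$ is algebraic over the image of $F$. By Hensel's lemma and maximality again, $F$ maps onto $Lu$. Thus
\begin{equation}\label{st}
\cO_u=F+\cM_u.
\end{equation}
Consequently $Fw=Lw$ and $wF=H$. Further, $F$ is relatively algebraically closed in $L$, because $u$ is trivial on every algebraic extension of $F$ inside $L$. By (T1) and Lemmas~\ref{hull} and~\ref{AKE}, we get $F\prec L$.

Since $F\equiv K$, it is enough to verify Proposition~\ref{equiv}(c) for $(F,v)$. Let $(X_\gamma)$ be a descending family of non-empty closed subsets of its valuation ring. Choose $0\neq\tau\in\cM_u$ and $y\in X_{v(\tau)}(L)$. By (\ref{st}), there is a $c\in F$ with $y-c\in\cM_u$. Both $v(\tau)$ and $v(y-c)$ exceed all elements of $vF$. So for all $\gamma,\delta\in vF$, the set $X_\gamma\cap B(c,\delta)$ has a point in $L$, namely $y$. Hence it has a point in $F$. As the sets $X_\gamma$ are closed, $c$ lies in all of them.
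\end{proof}

\section{Failure of the closedness theorem in infinite rank}

The implication (1)$\Rightarrow$(2) of Theorem~\ref{charp} is trivial, so it remains to prove (2)$\Rightarrow$(3). Let $\Gamma\neq0$ be $p$-divisible with no largest proper convex subgroup. Then the set $\mathcal H$ of its proper convex subgroups has union $\Gamma$. We shall construct a field on which each member of a family of additive polynomials is surjective modulo a ball, but no single ball works for the whole family.

Fix a prime $\ell\neq p$ and a power $q>1$ of $p$ with $\ell\mid q-1$. For $b\neq0$, put
$$ \wp_b(X):=X^q-b^{(q-1)/\ell}X. $$
If $\beta^\ell=b$, then $\wp_b(\beta Y)=\beta^q(Y^q-Y)$. So the kernel of $\wp_b$ is $\FF_q\beta$.

\vspace{1ex}

{\em The base field.} Let $C$ be an algebraically closed field of characteristic $p$ containing distinct elements $c_H$, $H\in\mathcal H$. Let $k$ be the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of the perfect hull of $C(z)$. Put $b_H:=z-c_H$, and choose $\beta_H\in k^{\alg}$ with $\beta_H^\ell=b_H$. The field $k$ is a union of finite extensions of $C(z)$ of degree prime to $\ell$. Hence the $b_H$ remain independent modulo $\ell$-th powers in $k$, and the fields $k(\beta_H)$ are distinct extensions of $k$ of degree $\ell$.

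Inside the algebraically closed Hahn field $\Omega:=k^{\alg}((t^{\QQ\Gamma}))$, consider
$$ K_0:=\bigcup_{\Gamma_0}k((t^{\Gamma_0}))\ \subset\ M:=k((t^\Gamma)), $$
where $\Gamma_0$ runs over the finitely generated subgroups of $\Gamma$. Both fields are perfect and Henselian, with value group $\Gamma$ and residue field $k$. The field $M$ is defectless, so its finite extensions have degree prime to $p$.

Let $G:=\mathrm{Gal}(K_0^{\alg}/K_0)$, and let $S\subset G$ be the image of $\mathrm{Gal}(M^{\alg}/M)$ under restriction. It is a closed subgroup of order prime to $p$. The stabilizers $S_H$ of the elements $\beta_H$ in $S$ are distinct subgroups of index $\ell$.

For $H\in\mathcal H$, let $w_H$ be the coarsening of the valuation of $\Omega$ with value group $\QQ\Gamma/\QQ H$. Let $P_H\subset G$ be the ramification group of $(K_0,w_H)$. It is a closed normal pro-$p$ subgroup of $G$, contained in the inertia group (see \cite[Chapter~5]{EP}). Choose $\gamma_H\in\Gamma$ with $\gamma_H>H$, and put
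$$ \alpha_H:=\beta_H\sum_{i\geq1}\big(\beta_H^{-q}\,t^{-\gamma_H}\big)^{1/q^i}\in\Omega. $$
Then $\wp_{b_H}(\alpha_H)=t^{-\gamma_H}$.

\begin{lemma}\label{gH}
There is a $g_H\in P_H$ which moves $\alpha_H$ and commutes with all elements of $S_H$.
\end{lemma}

\begin{proof}
Let $L$ be the union of the fields $k^{\alg}((t^A))$, where $A$ runs over the groups $\QQ H\subset A\subset\QQ\Gamma$ with $A/\QQ H$ finitely generated. Then $K_0\subset L$. The field $(L,w_H)$ is Henselian, with algebraically closed residue field and divisible value group. So monic polynomials over its valuation ring with separable reduction split in $L$, and so do the polynomials $X^n-a$ with $a\in L$ and $p\nmid n$. Hence $L$ contains the fixed field of $P_H$. But $\alpha_H\notin L$, since the elements $-\gamma_H/q^i$ do not lie in a finitely generated group modulo $\QQ H$. Thus $P_H$ moves $\alpha_H$.

Being a pro-$p$ group, $P_H$ fixes $\beta_H$. Therefore
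$$ \phi:P_H\to\FF_q\beta_H,\qquad\phi(g):=g(\alpha_H)-\alpha_H, $$
is a non-zero continuous homomorphism, and $\phi(hgh^{-1})=h(\phi(g))$ for all $h\in G$. So conjugation by $S_H$ is trivial on $P_H/\ker\phi$.

When a finite group of order prime to $p$ acts on a finite $p$-group, the fixed points in an invariant quotient lift to fixed points \cite[Theorem~5.3.15]{Gor}. Apply this in the finite quotients of $G$. By compactness, a non-trivial element of $P_H/\ker\phi$ lifts to an element $g_H\in P_H$ fixed by $S_H$.
\end{proof}

Let $G'\subset G$ be the closed subgroup generated by $S$ and all the $g_H$, and let $K$ be its fixed field. Then $K_0\subset K\subset M$ and $K/K_0$ is algebraic. So $K$ is perfect and Henselian, with value group $\Gamma$ and residue field $k$.

\begin{claim}\label{finite}
If $b\in K^\times$ is not an $\ell$-th power in $K$, then $K/\wp_b(K)$ is finite.
\end{claim}

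\begin{proof}
Let $\beta^\ell=b$. The group $K/\wp_b(K)$ embeds into $H^1(G',\FF_q\beta)$. As $S$ has order prime to $p$, we have $H^1(S,\FF_q\beta)=0$. So every class is represented by a continuous cocycle $\zeta$ vanishing on $S$. Such a cocycle is determined by the values $\zeta(g_H)$.

Each $g_H$ lies in a pro-$p$ group and fixes $b$, hence fixes $\beta$. Since $\beta\notin K$, the stabilizer $S_\beta$ of $\beta$ in $S$ therefore has index $\ell$. For $h\in S_H$ we have
$$ h(\zeta(g_H))=\zeta(hg_H)=\zeta(g_Hh)=\zeta(g_H). $$
If $\zeta(g_H)\neq0$, this forces $S_H\subset S_\beta$, and so $S_H=S_\beta$. The last equality holds for at most one $H$. Thus $H^1(G',\FF_q\beta)$ has at most $q$ elements.
\end{proof}

\begin{claim}\label{large}
If $\gamma\in H$, then $t^{-\gamma_H}\notin\wp_{b_H}(K)+B(0,-\gamma)$.
\end{claim}

\begin{proof}
Suppose that $t^{-\gamma_H}=\wp_{b_H}(y)+a$ with $y,a\in K$ and $v(a)\geq-\gamma$. Then $w_H(a)\geq0$. The element $x:=\alpha_H-y$ satisfies $\wp_{b_H}(x)=a$, whence $w_H(x)\geq0$. Since $g_H$ lies in the inertia group, $w_H(g_H(x)-x)>0$. But $g_H(x)-x=g_H(\alpha_H)-\alpha_H$ is a non-zero element of $\FF_q\beta_H\subset k^{\alg}$, and so has value zero. This is a contradiction.
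\end{proof}

Now consider the following descending family, definable in the language of valued fields:
$$ X_\gamma:=\big\{b\in\cO_K^\times:\ b\text{ is not an $\ell$-th power},\ \ \wp_b(K)+B(0,-\gamma)\neq K\big\}. $$
Since $\wp_{bc^\ell}(cX)=c^q\wp_b(X)$, each $X_\gamma$ is stable under multiplication by $\ell$-th powers of units, and hence by $1+\cM_K$. So it is a union of residue classes, and is closed. By Claim~\ref{large}, it contains $b_H$ whenever $\gamma\in H$, and is therefore non-empty. By Claim~\ref{finite}, $\bigcap_\gamma X_\gamma=\emptyset$. Hence the closedness theorem fails over $K$, by Proposition~\ref{equiv}.

The completion $\widehat K$ is again perfect and Henselian, with value group $\Gamma$ and residue field $k$. For $b\in k^\times$, the conditions defining $X_\gamma$ hold in $\widehat K$ if and only if they hold in $K$. For the first condition this is Hensel's lemma, and for the second it follows from the density of $K$ and the continuity of $\wp_b$. So the sets $X_\gamma$ have the same images in $k$ for both fields, and the closedness theorem fails over $\widehat K$ too. This completes the proof of Theorem~\ref{charp}. \qed

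\section{Applications of the closedness theorem}

We finish with positive characteristic counterparts of two results from \cite[Section~5]{Now}. Let $K$ be a perfect Henselian field of characteristic $p$ whose value group has a largest proper convex subgroup.

\begin{theorem}\label{Loj}
Let $f:A\to K$ and $g:A\to K^m$ be continuous definable maps on a closed bounded set $A\subset K^n$, with $g^{-1}(0)\subset f^{-1}(0)$. Then there are an integer $s>0$ and $\beta\in vK$ such that
$$ s\cdot v(f(x))+\beta\geq v(g(x))\quad\text{for all } x\in A. $$
\end{theorem}

\begin{proof}
The sets
$$ \Lambda_\gamma:=\{v(g(x)):\ x\in A,\ v(f(x))\leq\gamma\}\subset vK $$
increase with $\gamma$. Each of them is bounded from above. This follows from Theorem~\ref{perfect} and Proposition~\ref{equiv}(d), applied to the closed sets
$$ \{x\in A:\ v(f(x))\leq\gamma,\ v(g(x))\geq\delta\},\quad\delta\in vK. $$

Take $(K_1,w)$ from Lemma~\ref{taming}. Let $L:=K_1((\tau^\QQ))$, and extend $v$ and $w$ to $L$ by composition with the $\tau$-adic valuation. Then $(L,w)$ is tame, with residue field $K_1w$ and divisible value group. So $K\prec K_1\prec L$ by Lemma~\ref{AKE}.

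The multiples of $\eta:=v(\tau)$ are cofinal in $vL$. Hence $\Lambda_\eta(L)$ is bounded from above by $N\eta$ for some integer $N>0$. For each integer $j>0$, the automorphism $\tau^r\mapsto\tau^{jr}$ of $L$ over $K_1$ shows that $\Lambda_{j\eta}(L)$ is bounded by $Nj\eta$. Given $\gamma\geq\eta$ in $vL$, choose $j$ with $\gamma\leq j\eta\leq2\gamma$. It follows that $\Lambda_\gamma(L)$ is bounded by $2N\gamma$.

Since $K\prec L$, there is a $\gamma_0\geq0$ in $vK$ such that $\Lambda_\gamma$ is bounded by $2N\gamma$ for all $\gamma\geq\gamma_0$. By Proposition~\ref{equiv}(e), $v(f)\geq-\gamma_1$ on $A$ for some $\gamma_1\geq0$. For $f(x)\neq0$, take $\gamma:=v(f(x))+\gamma_0+\gamma_1$. This gives the inequality with $s=2N$ and $\beta=2N(\gamma_0+\gamma_1)$. For $f(x)=0$ it is trivial.
\end{proof}

Applying this to $f(x)-f(y)$ and $x-y$ on $A\times A$, we obtain

\begin{corollary}
Every continuous definable function on a closed bounded subset of $K^n$ is H\"older continuous. \qed
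\end{corollary}

\end{document}
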